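\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\by}{\mathbf y}

\begin{document}

\title{Disjoint braids and commutation classes in Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the number $c(w)$ of commutation classes of reduced expressions for an arbitrary element $w$ of an arbitrary Coxeter group. If a reduced expression for $w$ has $d$ repeated letters, we show that $c(w)\le\binom{2d}{d}$. We then show that $c(w)$ is controlled by the largest number $p$ of disjoint long braids in a single reduced expression for $w$: for $p\ge1$ we have $2^p\le c(w)\le(2d/p)^{19p}$. The constants do not depend on the group, and for all $d\ge p\ge 1$ the last bound is optimal up to the constant in the exponent.
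\end{abstract}

\subjclass[2020]{20F55, 05A16}
\keywords{braid relation, Bruhat order, commutation class, Coxeter group, reduced expression}

\maketitle

\section*{Introduction}

In \cite{GL1,GL2}, Green and Losonczy studied the number $c(w)$ of commutation classes of reduced expressions for an element $w$ of a simply laced Coxeter group. They proved that $c(w)\le 2^{N(w)}$, where $N(w)$ counts the ``contractible inversion triples'' of $w$, and that equality characterizes their ``freely braided'' elements. Denoncourt \cite{Den} extended this to all Coxeter groups. A freely braided element owes its commutation classes to a simple mechanism: one of its reduced expressions contains $N(w)$ disjoint long braids, such as $iji$, and these can be flipped independently. For other elements the bound can be far from the truth. The longest permutation of $k$ letters has $N(w)=\binom k3$, whereas $\log c(w)$ has order $k^2$ \cite{Knuth}.

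Let $d(w)$ be the length $\ell(w)$ minus the number of distinct generators in a reduced expression for $w$. Our first main result (Theorem \ref{first}) is that
$$c(w)\le\binom{2d(w)}{d(w)}\le 4^{d(w)}$$
in every Coxeter group. Bounds exponential in the length were known for permutations, where planar arguments are available. Knuth \cite{Knuth} obtained $3^{\ell(w)}$ for the longest permutation, the base was lowered in \cite{FV,Dal}, and Meng \cite{Meng} treated arbitrary permutations. We do not improve the bounds for the longest permutation. A bound for all Coxeter groups was announced in \cite{Sam}, but later enumerations contradict it (Remark \ref{samuel}), and we know of no other bound that is exponential in the length with a base independent of the group.

Our second main result says that disjoint braids account for the size of $c(w)$ for \emph{every} element, up to a logarithmic factor in the exponent. Let $p(w)$ be the largest number of disjoint long braids in a reduced expression for $w$. The inequality $c(w)\ge2^{p(w)}$ is essentially \cite[Remark 3.1.4]{GL2}; see also \cite[\S3.1]{Meng}. By the theorem of Matsumoto and Tits, $p(w)=0$ implies $c(w)=1$, which is Stembridge's criterion for full commutativity \cite{Stem}. Theorem \ref{second} extends this implication to all values of $p=p(w)\ge1$. With $n=\min\{N(w),d(w)\}$, it states that
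$$2^{p}\le c(w)\le(2n/p)^{19p}.$$
For all $n\ge p\ge1$, the upper bound is optimal up to the constant in the exponent (Proposition \ref{sharp}). It follows that, along any sequence of elements of any Coxeter groups, $c(w)$ grows exponentially in $\ell(w)$ if and only if $p(w)$ grows linearly, and that $c(w)$ is polynomially bounded when $p(w)$ is bounded. We also obtain an approximate form of \cite[Theorem 2.2.1]{GL2}: if $c(w)\ge 2^{\varepsilon N(w)}$, then some reduced expression has at least $\delta N(w)$ disjoint long braids, where $\delta>0$ depends only on $\varepsilon$ (Corollary \ref{stable}). Theorem \ref{second} appears to be new even for permutations, where Meng \cite[\S6.1]{Meng} asked for a bound combining $N(w)$ and the length.

Both proofs recover a commutation class from a sequence of yes-or-no questions. For the first, a convexity argument with roots shows that only $2n$ of the answers carry information. For the second, we predict the answers using an auxiliary element that stays below the unread part of $w$ in the Bruhat order, and we turn wrong predictions into disjoint braids. The only classification used is that of the finite Coxeter groups, through Proposition \ref{facts}~(ii).

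\section{Preliminaries}

\subsection{Terminology and notation}

Let $W$ be a Coxeter group with generators $\{s_i:i\in I\}$ and Coxeter matrix $(m_{ij})$, where $m_{ij}=\infty$ is allowed. Our general references are \cite{BB,Hum}. An element involves only finitely many generators, so we assume that $I$ is finite, and we fix a total order on $I$. The elements of $I$ are \emph{letters}. Two letters $i,j$ \emph{commute} if $m_{ij}=2$ and are \emph{adjacent} if $m_{ij}\ge3$; in either case they are distinct. We write $\phi(\bu)$ for the element represented by a word $\bu$. Subwords always consist of consecutive letters.

A factorization $w=zy$ is \emph{reduced} if $\ell(w)=\ell(z)+\ell(y)$, and similarly for more factors. All reduced expressions for $w$ use the same set of letters, denoted by $\supp(w)$. We put
$$d(w)=\ell(w)-|\supp(w)|.$$

A \emph{short braid move} interchanges two consecutive commuting letters. The equivalence classes of reduced expressions for $w$ under these moves are the \emph{commutation classes} of $w$, and $c(w)$ is their number. A class $C$ \emph{ends in} $i$ if some word in $C$ has last letter $i$. In that case, deleting the rightmost $i$ from the words of $C$ gives a commutation class $C/i$ of $ws_i$. Appending $i$ to any word of $C/i$ gives a word of $C$.

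Let $V$ be the geometric representation of $W$, with simple roots $\alpha_i$ and invariant form $B(\alpha_i,\alpha_j)=-\cos(\pi/m_{ij})$. Distinct positive roots are not proportional. The \emph{inversion set} $\Phi(w)$ consists of the $\ell(w)$ positive roots that $w$ makes negative. For a reduced factorization $w=zy$ we have
$$\Phi(w)=\Phi(y)\sqcup y^{-1}\Phi(z).$$
In a reduced expression $\bu\, i\,\by$ for $w$, the \emph{root} of the displayed occurrence of $i$ is $\phi(\by)^{-1}\alpha_i$. Reading these roots from right to left gives an ordering of $\Phi(w)$, the \emph{root sequence} of the expression. A short braid move interchanges two consecutive orthogonal roots in this sequence.

\begin{lemma}\label{extreme}
At most $d(w)$ roots of $\Phi(w)$ have the form $a\alpha+b\beta$, where $a,b>0$ and $\alpha,\beta$ are distinct roots of $\Phi(w)$.
\end{lemma}

\begin{proof}
Fix a reduced expression for $w$. The root of the rightmost occurrence of $i$ is $\alpha_i$ plus a combination of simple roots whose letters occur further to the right. These $|\supp(w)|$ roots are therefore linearly independent. Hence the pointed cone generated by $\Phi(w)$ has at least $|\supp(w)|$ extreme rays. Each of them contains a root of $\Phi(w)$, and such a root does not have the stated form.
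\end{proof}

\subsection{Descents}

The \emph{descent set} of $z\in W$ is
$$R(z)=\{i:\ell(zs_i)<\ell(z)\}=\{i:\alpha_i\in\Phi(z)\}.$$
If the parabolic subgroup generated by $J\subseteq I$ is finite, we denote its longest element by $w_J$, and we write $w_{ij}$ when $J=\{i,j\}$. The symbol $\le$ denotes the Bruhat order on $W$. The following facts are standard.

\begin{proposition}\label{facts}
Let $z\in W$.
\begin{enumerate}
\item[(i)] Every $J\subseteq R(z)$ generates a finite subgroup, and there is a reduced factorization $z=z'w_J$ with $R(z')\cap J=\emptyset$.
\item[(ii)] A letter of $R(z)$ is adjacent to at most three letters of $R(z)$. If $i,j\in R(z)$ and $m_{ij}\ge6$, then no other letter of $R(z)$ is adjacent to $i$ or $j$.
\item[(iii)] Let $v\le z$ and $i\in R(z)$. Then $vs_i\le zs_i$ if $i\in R(v)$, and $v\le zs_i$ otherwise.
\item[(iv)] If $\alpha,\beta\in\Phi(z)$, then $B(\alpha,\beta)>-1$.
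\item[(v)] If $z=z'u$ is reduced and $j\in R(z)\setminus\supp(u)$, then $j\in R(z')$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), see \cite[\S\S2.4, 3.2]{BB}. Part (ii) follows from (i) and the list of finite Coxeter groups \cite[Chapter 2]{Hum}. Part (iii) is the lifting property \cite[Proposition 2.2.7]{BB}. If $B(\alpha,\beta)\le-1$, then infinitely many roots are nonnegative combinations of $\alpha$ and $\beta$ \cite[\S4.5]{BB}. All of them would lie in the finite set $\Phi(z)$, which proves (iv). For (v), it suffices by induction to take $u=s_i$. Then $i,j\in R(z)$, so the root
$$z'\alpha_j=z\alpha_j+2\cos(\pi/m_{ij})\,z\alpha_i$$
is negative.
\end{proof}

The next lemma will keep our constants independent of the Coxeter matrix. It is not needed in the simply laced case.

\begin{lemma}\label{large}
Suppose that $i,j\in R(z)$ and $m=m_{ij}\ge6$. If a commutation class $C$ of $z$ ends in $i$, then $C$ contains a word ending with the alternating word $\cdots iji$ of length $m-3$.
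\end{lemma}

\begin{proof}
Choose a word in $C$ ending with an alternating word $\ba$ in $i$ and $j$, with last letter $i$, whose length $k\ge1$ is as large as possible. Suppose that $k\le m-4$. Write $\{i,j\}=\{g,h\}$, where $h$ is the first letter of $\ba$, and write $z=z_1\phi(\ba)$.

By Proposition \ref{facts}~(i), the element $z_1$ has a reduced expression ending with the alternating word $\cdots hg$ of length $m-k\ge4$. The third and fourth terms of its root sequence are
$$\gamma_3=[3]\alpha_g+[2]\alpha_h,\qquad \gamma_4=[4]\alpha_g+[3]\alpha_h,$$
where $[q]=\sin(q\pi/m)/\sin(\pi/m)$. These coefficients are positive, and $[3]=1+2\cos(2\pi/m)\ge2$.

Since $g\in\supp(z_1)$, the chosen word can be written as $\bu\,r\,\bv\,\ba$, where each letter of $\bv$ commutes with both $g$ and $h$, and the letter $r$ does not. We have $r\ne h$ because the word is reduced, and $r\ne g$ because $k$ is maximal. Thus $B(\alpha_r,\alpha_g)$ and $B(\alpha_r,\alpha_h)$ are nonpositive, and at least one is at most $-1/2$. It follows that $B(\alpha_r,\gamma_3)\le-1$ or $B(\alpha_r,\gamma_4)\le-1$.

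Put $z_2=\phi(\bu\,r)$. The element $\phi(\bv)$ fixes $\gamma_3$ and $\gamma_4$, and $z_1=z_2\phi(\bv)$, so both roots lie in $\Phi(z_2)$. So does $\alpha_r$. This contradicts Proposition \ref{facts}~(iv).
\end{proof}

\subsection{Long braids and contractible sets}

\begin{definition}
A \emph{long braid} is an alternating word $iji\cdots$ of length $m_{ij}$, where $3\le m_{ij}<\infty$. We denote by $p(w)$ the largest number of pairwise disjoint subwords that are long braids, taken over all reduced expressions for $w$.

The set of roots of a long braid in a reduced expression for $w$ is a \emph{contractible set} of $w$. We denote the number of contractible sets by $N(w)$, and we put
$$n(w)=\min\{N(w),d(w)\}.$$
\end{definition}

In the simply laced case, contractible sets are the contractible inversion triples of Green and Losonczy, by \cite[Proposition 1.2.1]{GL2}. In general, Proposition \ref{facts}~(i) shows that they are the sets
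$$y^{-1}\Phi(w_{ij}),\qquad\text{where $w=zy$ is reduced and $i,j\in R(z)$ are adjacent.}$$
This set is disjoint from $\Phi(y)$. We call $y^{-1}\alpha_i$ and $y^{-1}\alpha_j$ its \emph{ends}. They are determined by the set, since they span the extreme rays of the cone that it generates.

The following is \cite[Remark 3.1.4]{GL2} for an arbitrary Coxeter group.

\begin{proposition}\label{lower}
We have $c(w)\ge2^{p(w)}$, and $c(w)=1$ if $p(w)=0$.
\end{proposition}

\begin{proof}
Take a reduced expression with $p(w)$ disjoint long braids. Replacing one of them, $iji\cdots$, by $jij\cdots$ reverses the order of the ends of its contractible set in the root sequence, and does not affect the roots outside that set. The two ends are not orthogonal, so their order is constant on a commutation class. The $2^{p(w)}$ words obtained by making any subset of these replacements therefore lie in different classes. The last assertion follows from the Matsumoto--Tits theorem \cite[Theorem 3.3.1]{BB}, by which any two reduced expressions for $w$ are connected by short braid moves and such replacements.
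\end{proof}

\section{Repeated letters and commutation classes}

In this section we encode each commutation class of $w$ by at most $2n(w)$ binary choices. This yields Theorem \ref{first}, and the same encoding is used again in \S3.

\subsection{Clashes}

\begin{definition}
A \emph{clash} in a reduced expression $\bu\,i\,\by$ is a pair consisting of the displayed occurrence of $i$ and a letter $j\in R(\phi(\bu\,i))$ adjacent to $i$.
\end{definition}

One occurrence of a letter may take part in several clashes. The total number is nevertheless small.

\begin{lemma}\label{clash}
A reduced expression for $w$ has at most $n(w)$ clashes. In particular, $p(w)\le n(w)$.
\end{lemma}

\begin{proof}
Consider a clash as in the definition. Put $y=\phi(\by)$ and
$$\alpha=y^{-1}\alpha_i,\qquad\beta=y^{-1}\alpha_j,\qquad\gamma=y^{-1}s_i\alpha_j=\beta+2\cos(\pi/m_{ij})\,\alpha.$$
Then $\alpha$ and $\beta$ are the ends of a contractible set $P$, and $\gamma\in P$.

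The set $P$ determines the clash. Indeed, $\alpha$ is the first member of $P$ in the root sequence, which identifies the occurrence of $i$, and the other end $\beta$ then identifies $j$. There are thus at most $N(w)$ clashes.

The root $\gamma$ also determines the clash. Let $y'$ be represented by a suffix of $\by$, possibly empty or equal to $\by$. Neither $\alpha$ nor $\beta$ lies in $\Phi(y)$, which contains $\Phi(y')$. Hence $y'\gamma$ is a positive combination of the two distinct positive roots $y'\alpha$ and $y'\beta$, and so it is not simple. On the other hand, $s_iy\gamma=\alpha_j$. Therefore $i\,\by$ is the shortest suffix of the expression that sends $\gamma$ to a simple root, and this simple root identifies $j$. By Lemma \ref{extreme}, there are at most $d(w)$ clashes.

Finally, the last letter of any long braid takes part in a clash, so $p(w)\le n(w)$.
\end{proof}

\subsection{The sweep of a commutation class}

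The procedure below reads off a word from a commutation class, from right to left. Apart from its treatment of large $m_{ij}$, it computes the lexicographic normal form of Anisimov and Knuth \cite{AK}. Normal forms of this kind were used for counting in type $A$ in \cite{Knuth,Meng}.

\begin{definition}\label{sweep}
Let $C$ be a commutation class of $w$. The \emph{sweep} of $C$ maintains an element $z$, a commutation class $K$ of $z$, a word $\by$, and a set $X$ of \emph{blocked} letters. Initially $z=w$, $K=C$, and $\by$ and $X$ are empty. To \emph{remove} a letter $i$ is to replace $(z,K,\by)$ by $(zs_i,K/i,i\,\by)$ and to delete from $X$ all letters adjacent to $i$. These letters are said to be \emph{released}.

As long as $z\ne1$, take the least letter $i\in R(z)\setminus X$ and make the \emph{query} ``does $K$ end in $i$?''
\begin{enumerate}
\item[(a)] If the answer is no, add $i$ to $X$.
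\item[(b)] If the answer is yes, remove $i$. If this releases a letter $j$ with $m_{ij}\ge6$, go on to remove $m_{ij}-4$ further letters $j,i,j,\dots$, without queries. These further removals are called \emph{automatic}.
\end{enumerate}
\end{definition}

\begin{lemma}\label{well}
The sweep is well defined and has the following properties.
\begin{enumerate}
\item[(i)] At all times, $X\subseteq R(z)$ and $K$ ends in no letter of $X$.
\item[(ii)] A removal releases at most three letters, and an automatic removal releases none.
\item[(iii)] The sweep terminates with $X=\emptyset$ and $\by\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (i) holds initially. Assume that it holds before a query. Since $z\ne1$, the class $K$ ends in some letter, and this letter lies in $R(z)\setminus X$. So the query is defined. A negative answer preserves (i).

Suppose that the answer is yes. By Proposition \ref{facts}~(ii), at most three letters are released. If one of them, $j$, has $m_{ij}\ge6$, then the same proposition shows that every other blocked letter commutes with both $i$ and $j$. Thus $j$ is unique, the automatic removals are possible by Lemma \ref{large}, and they release nothing.

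A letter $k$ that stays blocked during the removal of a letter $h$ commutes with $h$. It remains a descent, by Proposition \ref{facts}~(v). If $K/h$ ended in $k$, then so would $K$. Hence removals preserve (i), and (i) and (ii) are proved.

Each query either enlarges $X$ or shortens $z$, so the sweep terminates. At that point $X\subseteq R(1)=\emptyset$. Throughout the sweep, appending $\by$ to a word of $K$ gives a word of $C$. This proves (iii).
\end{proof}

For fixed $w$, the answers given so far determine $z$, $\by$ and $X$. They therefore determine whether the sweep has finished and, if it has not, the next query. By Lemma \ref{well}~(iii), the sweeps of two different classes agree up to some query and then answer that query differently.

\begin{definition}
A query in the sweep of $C$ is \emph{open} if some commutation class of $w$ gives the same answers as $C$ to all earlier queries and gives the answer no to this one.
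\end{definition}

Whether a query is open depends only on $w$ and the earlier answers. Every query answered no is open, and so is the first query on which two classes disagree.

\begin{lemma}\label{open}
In the sweep of a commutation class of $w$, at most $n(w)$ queries are answered no, and at most $n(w)$ open queries are answered yes.
\end{lemma}

\begin{proof}
Let $\by_0$ be the word produced by the sweep. A negative answer blocks a letter $j$, which is later released by the removal of an adjacent letter $i$. By Lemma \ref{well}~(i), this occurrence of $i$ forms a clash with $j$ in $\by_0$. A letter is not queried while it is blocked, so different negative answers give different clashes. The first assertion now follows from Lemma \ref{clash}.

Consider an open query about $i$ that is answered yes. Let $z$ and $y=\phi(\by)$ be the elements at the time of the query. The sweep of some other class reaches the same query, blocks $i$, and later releases it by removing an adjacent letter $j$. The letters removed in between commute with $i$. By Lemma \ref{well}~(i) and Proposition \ref{facts}~(i), there is consequently a reduced factorization
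$$z=z'\,w_{ij}\,u$$
in which every letter of $\supp(u)$ commutes with $i$.

It follows that $zs_i=z'(w_{ij}s_i)u$ is a reduced factorization. As $m_{ij}\ge3$, we have $i\in\supp(w_{ij}s_i)\subseteq\supp(zs_i)$. The occurrence of $i$ removed after our query is therefore not the leftmost occurrence of $i$ in $\by_0$. Exactly $d(w)$ positions of $\by_0$ have this property, so there are at most $d(w)$ such queries.

Moreover, the contractible set $(uy)^{-1}\Phi(w_{ij})$ is disjoint from $\Phi(y)$ and contains $(uy)^{-1}\alpha_i=y^{-1}\alpha_i$. The root of the removed occurrence of $i$ is thus the first member of this set in the root sequence of $\by_0$. Different queries of this kind give different contractible sets, so there are at most $N(w)$ of them.
\end{proof}

\subsection{First main result}

\begin{theorem}\label{first}
For every element $w$ of every Coxeter group,
$$c(w)\le\binom{2d(w)}{d(w)}\le4^{\ell(w)-|\supp(w)|}.$$
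\end{theorem}

\begin{proof}
For each commutation class, list the answers to its open queries. By Lemma \ref{open}, we can append further terms to this list so that each answer occurs exactly $d(w)$ times. Given two different classes, the first query on which they disagree is open, and it is preceded by the same number of open queries in both sweeps. The two lists therefore differ in a position that both of them have before they are extended. Hence different classes give different extended lists.
\end{proof}

\begin{remark}\label{samuel}
The base $4$ cannot be replaced by a number smaller than $2$: the longest element of a product of $k$ groups of type $A_2$ has $d(w)=k$ and $c(w)=2^k$.

The bound $c(w)\le\frac23\,3^{\ell(w)/2}$, for $w\ne1$ in any Coxeter group, is announced in \cite[Theorem 2.3]{Sam}. It fails for the longest permutation of $14$ letters. This element has length $91$ and more than $4.6\times10^{21}$ commutation classes \cite{OEIS}, whereas $\frac23\,3^{91/2}<3.5\times10^{21}$.
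\end{remark}

\section{Disjoint braids and commutation classes}

The aim of this section is Theorem \ref{second}, which bounds $c(w)$ in terms of $p(w)$. We shall give a rule that predicts each answer of a sweep from the earlier ones and is wrong at most $19p(w)$ times.

\subsection{The shadow of a sweep}

The word produced by a sweep may contain few long braids even when many of the answers are negative. We therefore build a second reduced expression for $w$ alongside it. This expression follows the sweep where it can, but it takes a whole long braid whenever a released letter offers one.

\begin{definition}\label{shadow}
The \emph{shadow} of a sweep is an element $v\in W$, initially equal to $w$. Each time the sweep removes a letter $i$, automatically or not, we update $v$ as follows.
\begin{enumerate}
\item[(a)] If $i\notin R(v)$, leave $v$ unchanged. The removal is called \emph{idle}.
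\item[(b)] If $i\in R(v)$ and some letter released by this removal lies in $R(v)$, let $j$ be the least such letter, and replace $v$ by $vw_{ij}$. The removal is called \emph{braiding}, with \emph{label} $m_{ij}$.
\item[(c)] Otherwise, replace $v$ by $vs_i$. The removal is called \emph{ordinary}.
\end{enumerate}
The \emph{prediction} for a query about $i$ is yes if $i\in R(v)$, and no otherwise. A query whose answer differs from the prediction is an \emph{error}.
\end{definition}

A braiding removal lowers $\ell(v)$ by its label, by Proposition \ref{facts}~(i). The shadow, and hence each prediction, is determined by $w$ and the earlier answers.

For the rest of \S3.1, fix a sweep. Let $b$ be its number of braiding removals, and let $a$ be its number of idle removals that are not automatic.

\begin{lemma}\label{bruhat}
We have $v\le z$ at all times. In particular, $v=1$ at the end of the sweep, and $b\le p(w)$.
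\end{lemma}

\begin{proof}
Initially $v=z$. Suppose that $v\le z$ and that $i\in R(z)$ is removed. For an idle or ordinary removal, the inequality is preserved by Proposition \ref{facts}~(iii). For a braiding removal, the factorization $vs_i=(vw_{ij})(w_{ij}s_i)$ is reduced, so $vw_{ij}\le vs_i\le zs_i$.

At the end $z=1$, and so $v=1$. The factors $s_i$ and $w_{ij}$ successively taken from the right of $v$ thus form a reduced factorization of $w$. It yields a reduced expression for $w$ with $b$ disjoint long braids.
\end{proof}

Because the shadow and the sweep both end at the identity, the idle removals can be counted by comparing lengths.

\begin{lemma}\label{idle}
We have $a\le4b$. If $W$ is simply laced, then $a=2b$.
\end{lemma}

\begin{proof}
The difference $\ell(z)-\ell(v)$ is zero at the start and, by Lemma \ref{bruhat}, at the end. An idle removal lowers it by $1$, an ordinary removal preserves it, and a braiding removal with label $m$ raises it by $m-1$. The total number of idle removals is therefore $\sum(m-1)$, summed over the braiding removals. In the simply laced case every label is $3$ and no removal is automatic, so $a=2b$.

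In general, a braiding removal with letters $i,j$ and label $m\ge6$ is immediately followed by $m-4$ automatic removals of the letters $j$ and $i$. Neither letter is a descent of the new shadow, by Proposition \ref{facts}~(i), so all of these removals are idle. Discounting them, such a braiding removal contributes $3$ to the sum. One with label $m\le5$ contributes at most $4$.
\end{proof}

The following lemma is the main step in the proof of Theorem \ref{second}.

\begin{lemma}\label{errors}
The sweep has at most $19p(w)$ errors, and at most $11p(w)$ if $W$ is simply laced.
\end{lemma}

\begin{proof}
An error with answer yes is a query that leads to an idle removal. There are exactly $a$ of these.

Consider an error with answer no. It blocks a letter $j$ that lies in $R(v)$. We claim that $j$ stays in $R(v)$ up to the removal that releases it. Each removal before that one either leaves $v$ unchanged or takes a factor $s_h$ or $w_{hk}$ from its right. Here $h$ is the letter being removed and $k$ is a letter being released. Neither is $j$, which is blocked and stays blocked. The claim follows from Proposition \ref{facts}~(v).

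The removal that releases $j$ therefore releases a letter of $R(v)$, and so it is not ordinary. By Lemma \ref{well}~(ii), it is not automatic. It is thus one of $a+b$ removals, each of which releases at most three letters. Different negative answers lead to different releases, so there are at most $3(a+b)$ errors with answer no.

Altogether there are at most $4a+3b$ errors. Now apply Lemmas \ref{idle} and \ref{bruhat}.
\end{proof}

\subsection{Second main result}

It remains to pass from a bound on errors to a bound on the number of classes. This step is a standard argument from online learning \cite{Lit,BPS}.

\begin{theorem}\label{second}
Let $w$ be an element of a Coxeter group, and put $p=p(w)$ and $n=\min\{N(w),d(w)\}$. If $p\ge1$, then
$$2^p\le c(w)\le\sum_{k=0}^{19p}\binom{2n}{k}\le\left(\frac{2n}{p}\right)^{19p}.$$
If the group is simply laced, then $19$ may be replaced by $11$.
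\end{theorem}

\begin{proof}
The first inequality is Proposition \ref{lower}. Put $M=19p$, or $M=11p$ in the simply laced case.

For a commutation class $C$ of $w$, let $E(C)$ be the set of all $t$ such that the $t$-th open query in the sweep of $C$ is an error. By Lemmas \ref{open} and \ref{errors}, this is a subset of $\{1,\dots,2n\}$ with at most $M$ elements. Let $C'\ne C$, and consider the first query on which $C$ and $C'$ disagree. It is open, it has the same index $t$ among the open queries of both sweeps, and it receives the same prediction in both. Hence $t$ lies in exactly one of $E(C)$ and $E(C')$. The map $E$ is thus injective, which gives the second inequality.

Finally, $x=p/n$ lies in $(0,1]$ by Lemma \ref{clash}. Therefore
$$\sum_{k=0}^{M}\binom{2n}{k}\le x^{-M}(1+x)^{2n}\le\left(\frac np\right)^{M}e^{2p}\le\left(\frac{2n}{p}\right)^{M},$$
where the last step uses only that $M\ge3p$.
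\end{proof}

\begin{remark}
In type $A$, the constant may be taken to be $5$. Order the letters along the Coxeter graph. When a letter $j$ becomes blocked, all smaller descents of $z$ are blocked. This persists until $j$ is released, since only larger letters can be removed in the meantime. The removal of $i$ can therefore release only $i-1$, and the proof of Lemma \ref{errors} gives at most $a+(a+b)=5b$ errors.
\end{remark}

\subsection{Elements with many commutation classes}

By \cite[Theorem 2.2.1 and Proposition 3.1.3]{GL2}, an element of a simply laced group with $c(w)=2^{N(w)}$ has a reduced expression with $N(w)$ disjoint long braids. The case $L=N(w)$ of the next result is an approximate version of this statement, valid in every Coxeter group.

\begin{corollary}\label{stable}
Let $L$ be any one of $N(w)$, $d(w)$ and $\ell(w)$, and let $0<\varepsilon\le1$. If $c(w)\ge2^{\varepsilon L}$, then
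$$p(w)\ge\frac{\varepsilon L}{228\log_2(2/\varepsilon)}.$$
\end{corollary}

\begin{proof}
We may assume that $L>0$. Then $c(w)>1$, so $1\le p(w)\le n(w)\le L$. Put $x=p(w)/L$. Theorem \ref{second} gives
$$\varepsilon\le19x\log_2(2/x).$$
Since $\log_2(2/x)\le2/\sqrt x$ on $(0,1]$, we obtain $x\ge(\varepsilon/38)^2$. Hence $\log_2(2/x)\le12\log_2(2/\varepsilon)$, and substituting this in the displayed inequality proves the claim.
\end{proof}

The logarithmic factor separating the two bounds of Theorem \ref{second} is needed for all values of the parameters, already in type $A$.

\begin{proposition}\label{sharp}
For all integers $n\ge p\ge1$, there is a permutation $w$ with $N(w)=d(w)=n$, $p(w)=p$ and $c(w)\ge(2n/p)^{p/2}$.
\end{proposition}

\begin{proof}
For $k\ge1$, let $t_k$ be the transposition $(1,k+2)$ in the group of type $A_{k+1}$. It has length $2k+1$, so $d(t_k)=k$. Its inversion set consists of $\theta=\alpha_1+\dots+\alpha_{k+1}$ and the $k$ pairs
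$$\alpha_1+\dots+\alpha_q,\qquad\alpha_{q+1}+\dots+\alpha_{k+1}\qquad(1\le q\le k).$$
Every contractible set consists of $\theta$ and one of these pairs. Hence $N(t_k)\le k$ and $p(t_k)\le1$.

For $1\le q\le k+1$, we have the reduced expression
$$t_k=(s_1\cdots s_{q-1})(s_{k+1}\cdots s_{q+1})\,s_q\,(s_{q+1}\cdots s_{k+1})(s_{q-1}\cdots s_1).$$
The letter $q$ is the only one that occurs once in it, so $c(t_k)\ge k+1$. For $q\le k$, the expression contains the long braid $(q+1)\,q\,(q+1)$, whose contractible set contains the $q$-th pair. Thus $N(t_k)=k$ and $p(t_k)=1$.

Write $n=k_1+\dots+k_p$, with each $k_l\ge\lfloor n/p\rfloor$, and let $w$ be the product of copies of $t_{k_1},\dots,t_{k_p}$ acting on disjoint intervals. Letters belonging to different factors commute. Hence $N(w)=d(w)=n$, $p(w)=p$ and
$$c(w)\ge(\lfloor n/p\rfloor+1)^p\ge\max\{2,n/p\}^p\ge(2n/p)^{p/2}.\qedhere$$
\end{proof}

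The lower bound of Theorem \ref{second} can also give the correct order of $\log c(w)$ when $n(w)$ is much larger than $p(w)$. Consider the permutation
$$w=[\,k+2,\dots,2k+1,\ k+1,\ 1,\dots,k\,],$$
which has $n(w)=k^2$ and $p(w)=k$. Under Elnitsky's correspondence \cite{Eln}, its commutation classes are the rhombus tilings of a hexagon with sides $k,1,k$, so $c(w)=\binom{2k}{k}$. Comparing this with Proposition \ref{sharp} shows that no function of $n(w)$ and $p(w)$ alone determines $\log c(w)$ up to a constant factor.

Two questions are left open. The first is whether the base $4$ in Theorem \ref{first} can be replaced by $2$. The second is whether, in every Coxeter group, $p(w)$ is at least an absolute constant times the largest number of pairwise disjoint contractible sets of $w$. If so, both bounds of Theorem \ref{second} could be read off, up to constants in the exponent, from the way the contractible sets intersect, just as free braidedness is.

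\end{document}
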